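\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{eucal}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{constr}[thm]{Construction}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{warning}[thm]{Warning}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Seq}{\mathrm{Seq}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Coalg}{\mathrm{Coalg}}
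\newcommand{\FP}{\mathrm{FP}_{\infty}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\hcirc}{\mathbin{\widehat{\circ}}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\hDer}{\widehat{\mathrm{Der}}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\BAR}{Bar}
\DeclareMathOperator{\Sym}{Sym}

\title{Conilpotence for Coalgebras over Enriched $\infty$-Operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaitsgory and Rozenblyum conjectured that, in characteristic zero, the functor from ind-nilpotent coalgebras over a cooperad to all coalgebras is fully faithful. We prove this, in every symmetric monoidal DG category, when the homology of the dual operad is of type $\FP$. This covers cocommutative, coassociative, Lie and $E_n$-coalgebras. We also identify the image: it consists of the coalgebras that are conilpotent in the homotopy category. For cooperads concentrated in degree zero we show that the finiteness condition is necessary, and we deduce that the conjecture fails for an explicit binary quadratic operad. The proofs treat algebras as modules in symmetric sequences and compare two monads on free objects.
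\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $Q$ be a cooperad in vector spaces over a field $k$ of characteristic zero, with $Q(0)=0$ and $Q(1)=k$. The cooperations of a $Q$-coalgebra $C$ assemble into a map
\[ C \to \prod_{n\geq 1} \bigl(Q(n)\otimes C^{\otimes n}\bigr)^{\Sigma_n}, \]
and $C$ is \emph{conilpotent} if this map lands in the direct sum. Conilpotent coalgebras thus form a full subcategory of all coalgebras. They are also the coalgebras for the comonad
\[ V \mapsto \bigoplus_{n\geq 1} \bigl(Q(n)\otimes V^{\otimes n}\bigr)^{\Sigma_n}. \]

Both notions make sense for a cooperad $\cQ$ in the derived $\infty$-category $\Vect$ of $k$, and for coalgebras in any presentably symmetric monoidal $k$-linear stable $\infty$-category $\cC$. Coalgebras for the comonad are then called \emph{ind-nilpotent}. They are the objects produced by Koszul duality, and they come with a functor
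\[ \res\colon \Coalg^{\nil}_{\cQ}(\cC)\to \Coalg_{\cQ}(\cC) \]
to all coalgebras. In $\cC$, however, a factorization through the direct sum is additional data, as are all of its coherences. Gaitsgory and Rozenblyum conjectured that $\res$ is nevertheless fully faithful \cite[Chapter 6, Conjecture 2.8.4]{GR}.

The purpose of this paper is to settle this conjecture. We assume that each $\cQ(n)$ is perfect, and write $\cP$ for the dual operad. The answer is governed by a finiteness condition: a graded operad is \emph{of type $\FP$} if, for each $s$, the $s$th homology of its bar construction is concentrated in finitely many arities. Every finitely generated Koszul operad has this property. Our first main result is proved in \S\ref{sec:main}:

\begin{thm}[See Theorem~\ref{thm:main}]\label{thm:A}
Suppose $H_*\cP$ is of type $\FP$. Then $\res$ is fully faithful for every $\cC$, and its essential image consists of the coalgebras that are conilpotent in the homotopy category of $\cC$. For $\cC=\Vect$, these are the coalgebras whose homology is conilpotent.
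\end{thm}

This applies to the commutative, associative, Lie and $E_n$-operads. In the associative case the proof does not need a ground field, and so it also applies in spectra (Theorem~\ref{thm:assoc}). In \S\ref{sec:nec} we show that the hypothesis is sharp:

\begin{thm}[See Corollary~\ref{cor:iff} and Example~\ref{ex:quad}]\label{thm:B}
If $\cP$ is concentrated in degree zero, then the following are equivalent:
\begin{enumerate}
\item[(i)] $\res$ is fully faithful for every $\cC$,
\item[(ii)] $\res$ is fully faithful for $\cC=\Vect$,
\item[(iii)] $\cP$ is of type $\FP$.
\end{enumerate}
These conditions fail for a quadratic operad generated by four binary operations. In particular, the conjecture is false without a hypothesis on $\cQ$.
\end{thm}

Our method comes from Haugseng's paper \cite{Hau}. There, algebras over an enriched $\infty$-operad are defined as modules in symmetric sequences. This gives a formula for free algebras, and a comparison functor is shown to be an equivalence by checking that it preserves free objects and appealing to monadicity.

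The obstacle to arguing in this way for coalgebras is that there is no usable formula for cofree coalgebras, as is emphasized in \cite{PRY1}. We show that the direct sum above \emph{is} cofree among the coalgebras that are conilpotent up to homotopy. Here the description by modules is used a second time. It lets any resolution of the operad by free bimodules act on algebras, so we can replace the bar resolution by a minimal one (\S\ref{sec:res}). For an operad of type $\FP$ each term of the minimal resolution is generated in finitely many arities, and such a term does not distinguish sums from products (\S\ref{sec:ho}).

\begin{warning}
We use ``ind-nilpotent'' only in the sense of coalgebras for the comonad above. Such a coalgebra is not assumed to be a colimit of nilpotent ones, or to have a strict model. Our operads have no nullary operations, so our coalgebras have no counits. For operads that are not concentrated in degree zero, we prove only that the condition $\FP$ is sufficient.
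\end{warning}

\subsection{Related Work}
The two kinds of coalgebras were introduced in this setting by Francis and Gaitsgory \cite[\S 3]{FG}. The closest earlier result we know is in \cite[Chapter 6, \S 2.9]{GR}, where the primitives of a cofree ind-nilpotent coalgebra are computed in $\Coalg_{\cQ}(\cC)$ under a Koszulness hypothesis. This amounts to full faithfulness for maps from a trivial coalgebra to a cofree one. Heuts \cite{Heu} disproved a different conjecture, from \cite{FG}, which compares ind-nilpotent coalgebras with algebras over the Koszul dual operad. Petersen, Roca i Lucio and Yalin construct point-set models for $\Coalg_{\cQ}(\Vect)$ in \cite{PRY1}, and use them in \cite{PRY2} to relate several forms of Koszul duality.

Theorem~\ref{thm:B} has a linear precursor in work of Positselski \cite{Pos}, who compares Ext groups of comodules over a conilpotent coalgebra with those of modules over the dual algebra, under a similar finiteness condition. Detecting $\FP$ by infinite products goes back to Bieri and Eckmann \cite{BE}. The comparison of monads in \cite{Hau} follows Lurie \cite{HA} and Pavlov--Scholbach \cite{PS}. To lift maps from the homotopy category we use Bousfield's obstruction theory \cite{Bou}, in the manner of Goerss--Hopkins \cite{GH} and Johnson--Noel \cite{JN}.

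\section{Coalgebras as Modules}\label{sec:def}

In this section we recall the two $\infty$-categories of coalgebras and describe what they induce in the homotopy category. It is convenient to pass to opposite categories, so that both consist of algebras.

\begin{notation}
Let $k$ be a field of characteristic zero and $\Vect$ its derived $\infty$-category, graded homologically. Let $\cC$ be a commutative $\Vect$-algebra in presentable $\infty$-categories. We identify orbits and fixed points of finite groups by the norm map.

We write $\circ$ for the composition product of symmetric sequences and $I$ for its unit. We order it so that algebras are \emph{left} modules, which is the reverse of the convention in \cite{Hau}. We fix an operad $\cP$ in $\Vect$ such that $\cP(0)=0$, $\cP(1)=k$, and each $\cP(n)$ is perfect. Its dual cooperad is $\cQ$, and $P:=H_*\cP$ is its homology, an operad in graded vector spaces.
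\end{notation}

We will use the following description of algebras.

\begin{thm}[{\cite[Definition 3.6 and Proposition 3.8]{Hau}}]\label{thm:hau}
Let $\cV$ be a symmetric monoidal $\infty$-category compatible with small colimits, and $\mathcal{O}$ a one-object $\infty$-operad enriched in $\cV$. Let $\Alg_{\mathcal{O}}(\cV)$ be the $\infty$-category of $\mathcal{O}$-modules in symmetric sequences that are concentrated in arity zero. Then the forgetful functor $U\colon\Alg_{\mathcal{O}}(\cV)\to\cV$ is monadic, and its monad is the composition product with $\mathcal{O}$:
\[ X\mapsto \coprod_n \bigl(\mathcal{O}(n)\otimes X^{\otimes n}\bigr)_{h\Sigma_n}. \]
\end{thm}

\begin{notation}
Put $\cD:=\cC^{\op}$ and $\cV:=\Ind(\cD)=\mathrm{Pro}(\cC)^{\op}$, formed using small filtered diagrams. Then $\cV$ is stable and symmetric monoidal, compatibly with small colimits. It contains $\cD$ as a full symmetric monoidal subcategory, and the inclusion preserves products. Duality of perfect complexes gives an exact symmetric monoidal functor
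\[ \mathrm{Perf}(k)\simeq \mathrm{Perf}(k)^{\op}\to\cD. \]
This extends to a functor $\Vect\to\cV$, through which we regard $\cP$ as enriched in $\cV$. For $X\in\cD$, the object $(\cP(n)\otimes X^{\otimes n})_{h\Sigma_n}$ lies in $\cD$, and as an object of $\cC$ it is $(\cQ(n)\otimes X^{\otimes n})^{h\Sigma_n}$.
\end{notation}

\begin{defn}
The $\infty$-category of \emph{$\cQ$-coalgebras} in $\cC$ is
\[ \Coalg_{\cQ}(\cC):=\bigl(\Alg_{\cP}(\cV)\times_{\cV}\cD\bigr)^{\op}. \]
The $\infty$-category $\Coalg^{\nil}_{\cQ}(\cC)$ of \emph{ind-nilpotent} $\cQ$-coalgebras consists of the coalgebras for the comonad $V\mapsto\bigoplus_n(\cQ(n)\otimes V^{\otimes n})^{h\Sigma_n}$ on $\cC$ given by the composition product with $\cQ$.
\end{defn}

\begin{remark}\label{rmk:res}
Thus a $\cQ$-coalgebra is a $\cP$-algebra in $\cC^{\op}$. The use of pro-objects to make this precise follows \cite[Appendix A]{Heu} and \cite{PRY1}. The functor $\res$ is induced by the map from the sum to the product; see \cite[\S 3.5]{FG}, \cite[Chapter 6, \S 2.8]{GR} and \cite{Heu}. We use only the following two of its properties, and our results hold for any functor that has them:
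\begin{enumerate}
\item[(R1)] $\res$ commutes with the forgetful functors to $\cC$.
\item[(R2)] The $n$th cooperation of $\res(C)$ is homotopic to the $n$th component of the coaction of $C$.
\end{enumerate}
\end{remark}

\begin{notation}
Let $\Seq$ be the ordinary category of symmetric sequences $E$ of graded vector spaces with $E(0)=0$. It is semisimple abelian. We say $E$ is \emph{of finite type} if each $E(n)$ is finite-dimensional, and \emph{bounded} if $E(n)=0$ for all large $n$.
\end{notation}

\begin{constr}\label{con:schur}
For $E\in\Seq$ of finite type we define endofunctors of the homotopy categories $h\cV$ and $h\cD$, respectively, by
\[ S_EX:=\bigoplus_n\bigl(E(n)\otimes X^{\otimes n}\bigr)_{\Sigma_n},\qquad
\hS_EX:=\prod_n\bigl(E(n)\otimes X^{\otimes n}\bigr)_{\Sigma_n}. \]
The orbits are the images of the averaging idempotents, so they agree with homotopy orbits. The tensor product distributes over sums in $\cV$ and over products in $\cD$. We therefore have the usual associative and unital isomorphisms
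\[ S_ES_{E'}\cong S_{E\circ E'},\qquad \hS_E\hS_{E'}\cong\hS_{E\circ E'}. \]
For $X\in h\cD$ there is a natural map $\kappa_E\colon S_EX\to\hS_EX$ in $h\cV$, and \emph{it is an isomorphism if $E$ is bounded}. Comparing matrix entries shows that $\kappa_{E\circ E'}=\kappa_E\circ S_E(\kappa_{E'})$.
\end{constr}

In particular, $T:=S_P$ is a monad on $h\cV$ and $\hT:=\hS_P$ is a monad on $h\cD$. By the K\"unneth formula, $T$ is induced by the monad of Theorem~\ref{thm:hau} for $\cP$, which we also denote $T$. Likewise, $\hT$ is induced by the comonad that defines ind-nilpotent coalgebras.

\begin{defn}
A \emph{complete algebra} is a $\hT$-algebra in $h\cD$. It has an underlying $T$-algebra, obtained by restriction along $\kappa_P$. A $\cQ$-coalgebra is \emph{homotopy conilpotent} if its associated $T$-algebra in $h\cV$ underlies some complete algebra.
\end{defn}

\begin{remark}\label{rmk:vect}
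By (R2), every coalgebra in the image of $\res$ is homotopy conilpotent. If $\cC=\Vect$, then $h\cC$ is the category of graded vector spaces, in which sums embed in products. In this case $C$ is homotopy conilpotent precisely when each element of $H_*C$ is killed by all cooperations of sufficiently large arity.
\end{remark}

\section{Minimal Resolutions of Operads}\label{sec:res}

In this section we resolve the graded operad $P$ by free bimodules with as few generators as possible. Everything here takes place in ordinary categories. We write $\BAR(-,P,-)$ for the two-sided simplicial bar construction in $(\Seq,\circ)$, and use the unique augmentation $P\to I$.

\begin{defn}
Put $\Tor_s(P):=\pi_s\BAR(I,P,I)$; this is a symmetric sequence of finite type. We say $P$ is \emph{of type $\FP$} if $\Tor_s(P)$ is bounded for every $s\geq0$.
\end{defn}

\begin{ex}\label{ex:koszul}
By Fresse's levelization theorem \cite[\S 4.1]{Fre}, $\Tor_s(P)$ is also the homology of the usual operadic bar complex at the trees with $s$ vertices. Suppose $P$ is Koszul, with generators in arities at most $r$. Then $\Tor_s(P)$ is the weight $s$ part of the Koszul dual cooperad, so it vanishes in arities above $s(r-1)+1$. Hence $P$ is of type $\FP$. This applies to the commutative, associative, Lie and shifted Poisson operads \cite{LV}, and so to the homology of the non-unital $E_n$-operads.
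\end{ex}

\begin{notation}
The free $P$-bimodule on $E\in\Seq$ is $L(E):=P\circ E\circ P$. The augmentation makes any symmetric sequence a trivial bimodule, and we write $q$ for the left adjoint of this construction. Then
\[ qL(E)\cong E,\qquad \BAR(P,P,P)_s=L(P^{\circ s}),\qquad q\BAR(P,P,P)\cong\BAR(I,P,I). \]
\end{notation}

The next proof is the standard construction of a minimal model by induction on arity, as in \cite{Mar}, carried out for simplicial bimodules.

\begin{propn}\label{prop:min}
There is a simplicial $P$-bimodule $M_\bullet$, with a map to the constant bimodule $P$, such that:
\begin{enumerate}
\item[(i)] $M_\bullet$ is simplicially homotopy equivalent over $P$ to $\BAR(P,P,P)$, and so $\pi_s(qM_\bullet)\cong\Tor_s(P)$;
\item[(ii)] $M_s\cong L(E_s)$, where $E_s=\bigoplus_{[s]\twoheadrightarrow[j]}\Tor_j(P)$.
\end{enumerate}
\end{propn}

\begin{proof}
Bimodules form a many-sorted variety of algebras. By \cite[\S II.4]{Qui}, simplicial bimodules therefore form a simplicial model category whose weak equivalences and fibrations are those of the underlying simplicial vector spaces. Since $\Seq$ is semisimple, $L$ takes injections of simplicial symmetric sequences to cofibrations. The degeneracies of $\BAR(P,P,P)$ are obtained by applying $L$ to those of $\BAR(I,P,I)$. Its latching maps are thus free on split injections, so it is cofibrant. Its augmentation to $P$ is a trivial fibration.

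We construct cofibrations $0=M^{0}\to M^{1}\to\cdots$ over $P$, where $M^{n}$ is degreewise free on generators of arity at most $n$, and $M^n\to P$ is a weak equivalence in arities at most $n$. Given $M^{n-1}$, let $Z:=M^{n-1}(n)$, a simplicial graded $\Sigma_n$-module. Factor $Z\to P(n)$ as
\[ Z\hookrightarrow Z'\xrightarrow{\ \sim\ }P(n) \]
in such a way that the normalized complex of $Z'/Z$ has zero differential. To do this, pass to normalized complexes and let $H$ be the homology of the mapping cone of $Z\to P(n)$. By semisimplicity we can choose representing cycles equivariantly. Their two components define a differential on $Z\oplus H$ and a quasi-isomorphism from this complex to $P(n)$.

Regard $Z$ and $Z'$ as concentrated in arity $n$, and put
\[ M^n:=M^{n-1}\amalg_{L(Z)}L(Z'). \]
In simplicial degree $s$ this freely adjoins a complement of $Z_s$ in $Z'_s$. As $P(1)=k$ and there is nothing in arity zero, the arities below $n$ are unchanged and $M^n(n)=Z'$. This completes the inductive step. Moreover, $q$ preserves pushouts and $qM^{n-1}$ vanishes in arity $n$, so
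\[ qM^n\cong qM^{n-1}\oplus Z'/Z. \]

Let $M_\bullet$ be the colimit of the $M^n$. It is cofibrant and degreewise free, and $M_\bullet\to P$ is a trivial fibration. Any two cofibrant objects with trivial fibrations to $P$ are simplicially homotopy equivalent over $P$, which proves (i). The normalized complex of $qM_\bullet$ has zero differential, so its $j$th term is $\Tor_j(P)$. Now (ii) follows from the Dold--Kan correspondence.
\end{proof}

\section{Comparison in the Homotopy Category}\label{sec:ho}

We now let the resolutions of the previous section act on algebras in $h\cV$ and $h\cD$. From here on, a \emph{free bimodule} is one isomorphic to $L(E)$ with $E$ of finite type.

\begin{constr}\label{con:rel}
Let $B$ be a $T$-algebra and $X$ a free bimodule. Define $X\circ_PB$ as the coequalizer of the maps $S_XTB\rightrightarrows S_XB$ given by the right action on $X$ and the action on $B$. For $X=L(E)$ this diagram is obtained by applying $TS_E$ to the split coequalizer $TTB\rightrightarrows TB\to B$. Hence the coequalizer exists and is preserved by every functor, and the left action on $X$ makes it a $T$-algebra. We obtain a functor $X\mapsto X\circ_PB$, defined on all bimodule maps between free bimodules, such that
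\[ L(E)\circ_PB\cong TS_EB \]
is the free $T$-algebra on $S_EB$. A bimodule map $X\to P$ induces an algebra map $X\circ_PB\to B$. The simplicial algebra $\BAR(P,P,P)\circ_PB$ is the usual bar resolution $T^{\bullet+1}B$.

If $B$ is complete, the same construction with $\hS$ gives complete algebras $X\hcirc_PB$, with $L(E)\hcirc_PB\cong\hT\hS_EB$. The maps $\kappa$ induce a map of $T$-algebras $X\circ_PB\to X\hcirc_PB$, natural in $X$. For a second complete algebra $A$ we therefore have a natural map
\[ \rho_X\colon\Hom_{\hT}(X\hcirc_PB,A)\to\Hom_T(X\circ_PB,A). \]
For $X=L(E)$ it is $\kappa_E^*\colon\Hom(\hS_EB,A)\to\Hom(S_EB,A)$.
\end{constr}

\begin{constr}\label{con:der}
For $t\geq1$, let $\Lambda_t:=\mathbf{1}\oplus\Omega^t\mathbf{1}$ be the trivial square-zero extension of the unit of $h\cD$. If $A$ is a $T$-algebra, then so is $A\otimes\Lambda_t=A\oplus\Omega^tA$, by means of the multiplications $\Lambda_t^{\otimes n}\to\Lambda_t$. Addition on $\Omega^tA$ makes it an abelian group object in $T$-algebras over $A$. For a $T$-algebra $B'$ over $A$, let $\Der_t(B',A)$ be the abelian group of algebra maps $B'\to A\otimes\Lambda_t$ over $A$.

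If $A$ is complete, then the maps
\[ \hT(A\otimes\Lambda_t)\to(\hT A)\otimes\Lambda_t\to A\otimes\Lambda_t \]
lift this to an abelian group object in complete algebras over $A$. We write $\hDer_t(-,A)$ for the functor it represents.

Let $f\colon B\to A$ be a map of complete algebras and $X$ a free bimodule over $P$. Then $\rho$ gives a homomorphism
\[ \rho_X\colon\hDer_t(X\hcirc_PB,A)\to\Der_t(X\circ_PB,A), \]
natural in $X$. For $X=L(E)$ it is
\begin{equation}\label{eq:rho}
\kappa_E^*\colon\Hom(\hS_EB,\Omega^tA)\to\Hom(S_EB,\Omega^tA).
\end{equation}
\end{constr}

\begin{defn}
For a map of $T$-algebras $f\colon B\to A$, let $H^{s,t}(f)$ be the $s$th cohomology group of the cosimplicial abelian group $\Der_t(T^{\bullet+1}B,A)$.
\end{defn}

\begin{remark}\label{rmk:swap}
Any functor applied degreewise preserves simplicial homotopies. By Proposition~\ref{prop:min}(i), we may therefore replace $\BAR(P,P,P)$ by $M_\bullet$ when computing the equalizers or cohomology groups of the cosimplicial objects above, compatibly with $\rho$. In particular,
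\[ H^{s,t}(f)\cong H^s\Der_t(M_\bullet\circ_PB,A). \]
This requires no exactness properties of $h\cV$ or $h\cD$, and no hypothesis on $P$.
\end{remark}

\begin{propn}\label{prop:alg}
Suppose $P$ is of type $\FP$, and let $A$ and $B$ be complete algebras.
\begin{enumerate}
\item[(i)] Every map of $T$-algebras $B\to A$ is a map of complete algebras.
\item[(ii)] Suppose $B=\hT V$ is the free complete algebra on $V\in h\cD$. Then restriction to $V$ gives a bijection $\Hom_T(B,A)\cong\Hom(V,A)$. For every $f\in\Hom_T(B,A)$ and $t\geq1$, restriction gives $H^{0,t}(f)\cong\Hom(V,\Omega^tA)$, and $H^{s,t}(f)=0$ for $s>0$.
\end{enumerate}
\end{propn}

\begin{proof}
Each $E_s$ in Proposition~\ref{prop:min} is bounded, so $\kappa_{E_s}$ is invertible. Both versions of $\rho$ are therefore isomorphisms of cosimplicial objects when evaluated on $M_\bullet$. By Remark~\ref{rmk:swap}, the map
\[ \Hom_{\hT}(\hT^{\bullet+1}B,A)\to\Hom_T(T^{\bullet+1}B,A) \]
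then induces a bijection on the equalizers of the first two cofaces. This map of equalizers is the inclusion $\Hom_{\hT}(B,A)\subseteq\Hom_T(B,A)$. This proves (i), and the first assertion of (ii) follows.

By (i), any $f$ as in (ii) is a map of complete algebras, so the same argument gives
\[ H^{s,t}(f)\cong H^s\hDer_t(\hT^{\bullet+1}B,A). \]
Since $B=\hT V$ is free, the augmented simplicial object $\hT^{\bullet+1}B\to B$ has extra degeneracies that are maps of complete algebras over $B$. They are induced by the unit $V\to\hT V$. The cohomology is thus concentrated in degree zero, where it is $\hDer_t(\hT V,A)\cong\Hom(V,\Omega^tA)$.
\end{proof}

\section{Comparison of $\infty$-Categories of Coalgebras}\label{sec:main}

In this section we lift Proposition~\ref{prop:alg} to mapping spaces and deduce Theorem~\ref{thm:A}. Recall that for a connected simple space $Y$, the group $\pi_tY$ is the set of free homotopy classes of maps $S^t\to Y$. It is therefore functorial for unbased maps.

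\begin{lemma}\label{lem:tot}
For $A,B\in\Alg_{\cP}(\cV)$ there is a cosimplicial space $Y^\bullet$ with $Y^s\simeq\Map_{\cV}(T^sB,A)$ and $\Tot Y^\bullet\simeq\Map_{\Alg_{\cP}(\cV)}(B,A)$. Each map $f\colon B\to A$ of $T$-algebras in $h\cV$ determines a cosimplicial subspace $Y_f^\bullet$ whose terms are connected and simple, and
\[ \Tot Y^\bullet\simeq\coprod_{f}\Tot Y_f^\bullet,\qquad H^s(\pi_tY_f^\bullet)\cong H^{s,t}(f)\quad(t\geq1). \]
\end{lemma}

\begin{proof}
Let $F$ be the free algebra functor. By Theorem~\ref{thm:hau}, $B$ is the colimit of its bar resolution $FT^\bullet B$. Put $Y^\bullet:=\Map_{\Alg_{\cP}(\cV)}(FT^\bullet B,A)$. Then
\[ \pi_0Y^\bullet\cong\Hom_T(T^{\bullet+1}B,A), \]
and the limit of this cosimplicial set is $\Hom_T(B,A)$. An element $f$ of the limit selects compatible components $Y_f^s\subseteq Y^s$, and $\Tot Y^\bullet_f$ is the fibre of $\Tot Y^\bullet$ over $f$. These components are simple, since each $Y^s$ is an infinite loop space.

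The cotensor $A^{S^t}$ of $A$ with the unbased sphere has underlying object $A\otimes\mathbf{1}^{S^t}$. Its operations are induced by those of $A$ and the diagonal of $S^t$. The reduced diagonal $S^t\to S^t\wedge S^t$ is null, so $A^{S^t}\cong A\otimes\Lambda_t$ as a $T$-algebra over $A$ in $h\cV$. Hence
\[ \pi_0\Map(S^t,Y^\bullet)\cong\Hom_T(T^{\bullet+1}B,A\otimes\Lambda_t). \]
Taking fibres over $f$ gives $\pi_tY_f^\bullet\cong\Der_t(T^{\bullet+1}B,A)$. In degree $s$, the group structure on both sides is that of $\Hom(T^sB,\Omega^tA)$.
\end{proof}

We need the following degenerate case of the obstruction theory of \cite{Bou}.

\begin{lemma}\label{lem:bous}
Let $Y^\bullet$ be a cosimplicial space whose terms are non-empty, connected and simple. Suppose $H^s(\pi_tY^\bullet)=0$ for all $s,t\geq1$. Then $\Tot Y^\bullet$ is non-empty and connected, and the projection to $Y^0$ induces isomorphisms $\pi_t\Tot Y^\bullet\cong H^0(\pi_tY^\bullet)$.
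\end{lemma}

\begin{proof}
The space $\Tot Y^\bullet$ is the limit of the spaces $W_t:=\Tot\tau_{\leq t}Y^\bullet$, and $W_0$ is contractible. The fibre of $W_t\to W_{t-1}$ over any point is the limit of a cosimplicial diagram of unbased Eilenberg--Mac~Lane spaces $K(\pi_tY^s,t)$. Such a diagram is a gerbe banded by $\pi_tY^\bullet$, and is classified by an element of $H^{t+1}(\pi_tY^\bullet)$; see \cite[\S 7.2.2]{HTT}, the case $t=1$ being the classical one of abelian gerbes. This group vanishes, so the diagram admits a base point.

The fibre therefore has homotopy groups $\pi_i\cong H^{t-i}(\pi_tY^\bullet)$ for $0\leq i\leq t$, which means that it is a $K(H^0(\pi_tY^\bullet),t)$. By induction, $(W_t)$ is a Postnikov tower of non-empty connected spaces with the stated homotopy groups.
\end{proof}

We can now identify the free objects. Let $\cN\subseteq\Alg_{\cP}(\cV)$ be the full subcategory corresponding to the homotopy conilpotent coalgebras.

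\begin{propn}\label{prop:free}
Suppose $P$ is of type $\FP$. Let $B\in\cN$ be an algebra whose associated $T$-algebra is $\hT V$ for some $V\in\cD$. Then for every $A\in\cN$, restriction along $V\to B$ is an equivalence
\[ \Map_{\cN}(B,A)\xrightarrow{\ \sim\ }\Map_{\cD}(V,A). \]
\end{propn}

\begin{proof}
By Lemma~\ref{lem:tot} and Proposition~\ref{prop:alg}(ii), each $Y_f^\bullet$ satisfies the hypotheses of Lemma~\ref{lem:bous}. Hence the set of components of $\Map_{\cN}(B,A)$ is $\Hom_T(B,A)$, and the $t$th homotopy group of the component $f$ is $H^{0,t}(f)$. By Proposition~\ref{prop:alg}(ii) again, restriction identifies these with $\Hom(V,A)$ and $\Hom(V,\Omega^tA)$. These are the set of components and the homotopy groups of $\Map_{\cD}(V,A)$.
\end{proof}

\begin{thm}\label{thm:main}
If $H_*\cP$ is of type $\FP$, then
\[ \res\colon\Coalg^{\nil}_{\cQ}(\cC)\to\Coalg_{\cQ}(\cC) \]
is fully faithful, and its essential image consists of the homotopy conilpotent coalgebras.
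\end{thm}

\begin{proof}
We compare monads as in \cite[Theorem 4.10]{Hau}. Our monads on $\cD$ need not preserve geometric realizations, so we give the argument using only split ones.

The $\infty$-category $\cA:=\Coalg^{\nil}_{\cQ}(\cC)^{\op}$ is monadic over $\cD$; let $\hF$ be its free functor. We write $U$ for all forgetful functors. By (R1) and (R2), the opposite of $\res$ is a functor $r\colon\cA\to\cN$ over $\cD$, and the $T$-algebra associated to $r\hF V$ is $\hT V$. Proposition~\ref{prop:free} thus says that $r\hF$ is left adjoint to $U\colon\cN\to\cD$, with the same unit as $\hF$. In particular, the map
\[ \Map_{\cA}(B,A)\to\Map_{\cN}(rB,rA) \]
is an equivalence whenever $B$ is free.

Both $\cA$ and $\Alg_{\cP}(\cV)$ are monadic, so in each of them a $U$-split augmented simplicial object is a colimit diagram \cite[Theorem 4.7.3.5]{HA}. The functor $r$ preserves $U$-split objects. Every $B\in\cA$ has a $U$-split resolution by free objects, so the displayed map is an equivalence for all $B$. Thus $r$ is fully faithful.

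Now let $N\in\cN$. The adjunction $r\hF\dashv U$ gives a $U$-split resolution $N_\bullet\to N$ whose terms lie in the image of $r$. As $r$ is fully faithful, we have $N_\bullet\simeq rB_\bullet$ for a $U$-split simplicial object $B_\bullet$ of $\cA$. By monadicity, $B_\bullet$ has a colimit $B$, and $B_\bullet\to B$ is $U$-split. Then $rB$ and $N$ are both colimits of $N_\bullet$ in $\Alg_{\cP}(\cV)$, so $N\simeq rB$.
\end{proof}

Together with Example~\ref{ex:koszul} and Remark~\ref{rmk:vect}, this gives:

\begin{cor}
\
\begin{enumerate}
\item[(i)] The conjecture of Gaitsgory and Rozenblyum holds, in every $\cC$, for cocommutative, coassociative, Lie, shifted Poisson and $E_n$-coalgebras.
\item[(ii)] A coalgebra in $\Vect$ of any of these kinds admits an ind-nilpotent structure if and only if its homology is conilpotent. The space of such structures is then contractible.
\item[(iii)] If $D$ is a homotopy conilpotent cocommutative coalgebra in $\cC$ and $V\in\cC$, then the space of all coalgebra maps $D\to\bigoplus_{n\geq1}\Sym^nV$ is equivalent to $\Map_{\cC}(D,V)$. \qed
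\end{enumerate}
\end{cor}

For coassociative coalgebras the symmetric groups play no role, and we can dispense with the ground field.

\begin{thm}\label{thm:assoc}
Let $\cC$ be any presentably symmetric monoidal stable $\infty$-category, and let $\cP$ be the non-unital associative operad. Then the conclusion of Theorem~\ref{thm:main} holds.
\end{thm}

\begin{proof}
Replace $\Seq$ by the category of non-symmetric sequences of abelian groups vanishing in arity zero, and let ``finite type'' mean finitely generated and free in each arity. Let $P$ be the non-symmetric operad with $P(n)=\mathbb{Z}$ for $n\geq1$. Construction~\ref{con:schur}, with the orbits omitted, applies to the additive categories $h\cV$ and $h\cD$. It gives the required monads $TX=\bigoplus_{n\geq1}X^{\otimes n}$ and $\hT X=\prod_{n\geq1}X^{\otimes n}$. The simplicial abelian group $\BAR(I,P,I)(n)$ consists of the reduced chains on $(\Delta^1/\partial\Delta^1)^{\wedge(n-1)}$. Hence $\Tor_s(P)$ is a copy of $\mathbb{Z}$ in arity $s+1$, and is bounded.

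The only further use of the ground field was semisimplicity in Proposition~\ref{prop:min}. Over $\mathbb{Z}$, the functor $L$ takes injections with degreewise free cokernel to cofibrations. The bar construction is cofibrant because its generators have bases that are preserved by the degeneracies. To choose representing cycles in the inductive step, it suffices to know that the homology $H$ of the mapping cone is free. To see this, complete $M^{n-1}$ to a cofibrant resolution $M'$ of $P$ by using, at step $n$ and all later steps, any factorization with degreewise free cokernel. Then
\[ H\cong\pi_*(qM')(n)\cong\Tor_*(P)(n), \]
which is free. So Proposition~\ref{prop:min} holds, and the proofs in \S\ref{sec:ho} and in this section apply unchanged.
\end{proof}

\section{Necessity of the Finiteness Condition}\label{sec:nec}

In this section we return to a field of characteristic zero, take $\cC=\Vect$, and assume that $\cP=P$ is concentrated in degree zero. We show that the first unbounded $\Tor_m(P)$ produces a non-trivial loop in a space of coalgebra maps whose ind-nilpotent counterpart is simply connected.

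\begin{propn}\label{prop:nec}
If $P$ is not of type $\FP$, then $\res$ is not fully faithful for $\cC=\Vect$.
\end{propn}

\begin{proof}
Let $m$ be minimal such that $\Tor_m(P)$ is unbounded. Since $\Tor_0(P)=I$, we have $m\geq1$. Put $t:=m+1$. Let $V$ be an infinite-dimensional vector space in degree zero, and let $C$ be the cofree ind-nilpotent coalgebra on $V$, which also lies in degree zero. Let $D$ be the trivial ind-nilpotent coalgebra on a copy of $k$ in degree $-t$. Then
\[ \Map_{\Coalg^{\nil}_{\cQ}(\Vect)}(D,C)\simeq\Map_{\Vect}(D,V)\simeq K(V,t) \]
is simply connected. We show that $\Map(\res D,\res C)$ is not.

Write $A$ and $B$ for the algebras corresponding to $\res D$ and $\res C$. In Lemma~\ref{lem:tot}, each $Y^s$ is an Eilenberg--Mac~Lane space in degree $t$. The only map of $T$-algebras $B\to A$ is thus $f=0$. The image under $\res$ of any map $D\to C$ gives $Y^\bullet$ a base point, and so
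\[ \pi_1\Map(\res D,\res C)\cong H^{t-1}(\pi_tY^\bullet)\cong H^{m,t}(0). \]
By Remark~\ref{rmk:swap}, this is the $m$th cohomology of $G^\bullet:=\Der_t(M_\bullet\circ_PB,A)$.

Put $\widehat{G}^\bullet:=\hDer_t(M_\bullet\hcirc_PB,A)$. The object $\Omega^tA$ of $\cD$ is the vector space $k$ in degree zero. By \eqref{eq:rho}, the cochain map $\rho\colon\widehat{G}^\bullet\to G^\bullet$ is therefore given in degree $s$ by the inclusion
\[ \bigoplus_n\bigl(E_s(n)^\vee\otimes C^{\otimes n}\bigr)^{\Sigma_n}\subseteq\prod_n\bigl(E_s(n)^\vee\otimes C^{\otimes n}\bigr)^{\Sigma_n}. \]
By the choice of $m$, the sequence $E_{m-1}$ is bounded, so $\widehat{G}^{m-1}=G^{m-1}$. Hence every coboundary in $G^m$ has only finitely many non-zero components. It remains to find a cocycle with infinitely many.

Let $B_0$ be $V$ with the trivial $T$-algebra structure. The inclusion $V\subseteq C$ corresponds to a map of $T$-algebras $B\to B_0$, and so gives a cochain map
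\[ \Der_t(M_\bullet\circ_PB_0,A)\to G^\bullet. \]
Both $B_0$ and $A\otimes\Lambda_t$ are trivial algebras. A map of free bimodules therefore acts on the source only through its image under $q$. Consequently the source is the product over $n$ of the complexes
\[ K_n^\bullet:=\bigl((qM_\bullet)(n)^\vee\otimes V^{\otimes n}\bigr)^{\Sigma_n}, \]
and the cochain map is the product of the injections induced by $V\subseteq C$. By Proposition~\ref{prop:min}(i),
\[ H^m(K_n^\bullet)\cong\bigl(\Tor_m(P)(n)^\vee\otimes V^{\otimes n}\bigr)^{\Sigma_n}. \]
Since $V^{\otimes n}$ contains the regular representation of $\Sigma_n$, this is non-zero for infinitely many $n$. Choose a non-zero cocycle $z_n\in K^m_n$ for each such $n$, and put $z_n=0$ otherwise. The image of $(z_n)_n$ in $G^m$ is the required cocycle.
\end{proof}

Combining this with Theorem~\ref{thm:main}, we get:

\begin{cor}\label{cor:iff}
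For $P$ concentrated in degree zero, $\res$ is fully faithful for all $\cC$ if and only if it is so for $\cC=\Vect$, and this holds if and only if $P$ is of type $\FP$. \qed
\end{cor}

Any such operad that is not finitely generated is therefore a counterexample to the conjecture, since $\Tor_1(P)$ is its sequence of indecomposable operations. We finish by showing that even a finite quadratic presentation is not enough.

\begin{ex}\label{ex:quad}
Consider the algebra
\[ R:=k\langle w,x,y,z\rangle/(wx,\ xy,\ xz-zx), \]
and write $R_d$ for its part of word length $d$. Define a non-symmetric operad with $R_{n-1}$ in arity $n$ by setting, for $a$ and $b$ of positive length,
\[ a\circ_1b=ab,\qquad a\circ_ib=0\quad(i>1). \]
Let $P$ be the associated symmetric operad, so that $P(n)=R_{n-1}\otimes k[\Sigma_n]$. It is generated by the binary operations $w,x,y,z$. Its relations are the three relations of $R$, together with $a\circ_2b=0$ for all generators $a$ and $b$, so it is quadratic. We claim that $\Tor_3(P)$ is unbounded.

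The operadic bar complex of $P$ is induced from a complex of planar trees. Its differential contracts only those internal edges that enter the first input of a vertex, and so it preserves the number of other internal edges. The summand where this number is zero is the reduced bar complex of $R$. By Example~\ref{ex:koszul}, it thus suffices to show that $\Tor^R_3(k,k)$ is non-zero in infinitely many word lengths.

The minimal free resolution of the right $R$-module $k$ begins with $R^3\to R^4\to R$, where the basis of $R^3$ maps to
\[ e_wx,\qquad e_xy,\qquad e_xz-e_zx. \]
Only the first of these involves $e_w$. The kernel of $R^3\to R^4$ therefore has the right ideal $J:=\{a\in R: xa=0\}$ as a direct summand. Hence $J/JR_{>0}$ is a summand of $\Tor_3^R(k,k)$, with word length shifted by two.

For every $n\geq0$ we have $z^ny\in J$, because $xz^ny=z^nxy=0$. Suppose that $z^ny\in JR_{>0}$. The algebra $R$ and the ideal $J$ are graded by the number of occurrences of each letter, so we can write $z^ny=ay+bz$, where $a,b\in J$ involve only $y$ and $z$. All relations of $R$ involve $x$, so $y$ and $z$ generate a free subalgebra, and this forces $a=z^n$. But $xz^n\neq0$, as we see in the quotient $k[x,z]$ of $R$, which contradicts $a\in J$. Thus every $z^ny$ is non-zero in $J/JR_{>0}$, and the claim follows.

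By Proposition~\ref{prop:nec}, the functor $\res$ is not fully faithful for the cooperad dual to $P$.
\end{ex}

\begin{thebibliography}{PRY2}

\bibitem[BE]{BE} R.~Bieri and B.~Eckmann, \emph{Finiteness properties of duality groups}, Comment. Math. Helv. \textbf{49} (1974).

\bibitem[Bou]{Bou} A.~K. Bousfield, \emph{Homotopy spectral sequences and obstructions}, Israel J. Math. \textbf{66} (1989).

\bibitem[FG]{FG} J.~Francis and D.~Gaitsgory, \emph{Chiral Koszul duality}, Selecta Math. \textbf{18} (2012).

\bibitem[Fre]{Fre} B.~Fresse, \emph{Koszul duality of operads and homology of partition posets}, Contemp. Math. \textbf{346}, Amer. Math. Soc., 2004.

\bibitem[GH]{GH} P.~G. Goerss and M.~J. Hopkins, \emph{Moduli spaces of commutative ring spectra}, in \emph{Structured Ring Spectra}, Cambridge Univ. Press, 2004.

\bibitem[GR]{GR} D.~Gaitsgory and N.~Rozenblyum, \emph{A Study in Derived Algebraic Geometry, Volume II: Deformations, Lie Theory and Formal Geometry}, Math. Surveys Monogr. \textbf{221}, Amer. Math. Soc., 2017.

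\bibitem[HA]{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[Hau]{Hau} R.~Haugseng, \emph{Algebras for enriched $\infty$-operads}, arXiv preprint, 2019.

\bibitem[Heu]{Heu} G.~Heuts, \emph{Koszul duality and a conjecture of Francis--Gaitsgory}, arXiv:2408.06173.

\bibitem[HTT]{HTT} J.~Lurie, \emph{Higher Topos Theory}, Ann. of Math. Stud. \textbf{170}, Princeton Univ. Press, 2009.

\bibitem[JN]{JN} N.~Johnson and J.~Noel, \emph{Lifting homotopy $T$-algebra maps to strict maps}, Adv. Math. \textbf{264} (2014).

\bibitem[LV]{LV} J.-L. Loday and B.~Vallette, \emph{Algebraic Operads}, Grundlehren Math. Wiss. \textbf{346}, Springer, 2012.

\bibitem[Mar]{Mar} M.~Markl, \emph{Models for operads}, Comm. Algebra \textbf{24} (1996).

\bibitem[Pos]{Pos} L.~Positselski, \emph{Homological full-and-faithfulness of comodule inclusion and contramodule forgetful functors}, arXiv preprint, 2023.

\bibitem[PRY1]{PRY1} D.~Petersen, V.~Roca i Lucio and S.~Yalin, \emph{Point-set models for homotopy coherent coalgebras}, arXiv:2601.03101.

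\bibitem[PRY2]{PRY2} D.~Petersen, V.~Roca i Lucio and S.~Yalin, \emph{Unifying Koszul dualities via point-set models}, arXiv:2603.29910.

\bibitem[PS]{PS} D.~Pavlov and J.~Scholbach, \emph{Admissibility and rectification of colored symmetric operads}, J. Topol. \textbf{11} (2018).

\bibitem[Qui]{Qui} D.~Quillen, \emph{Homotopical Algebra}, Lecture Notes in Math. \textbf{43}, Springer, 1967.

\end{thebibliography}

\end{document}
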